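\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Oh}{\hat O}
\newcommand{\pw}{^{\langle p-1\rangle}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Nearly Tight Lower Bounds on Weak Coresets\\ for $\ell_p$ Subspace Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weak coreset} for $\ell_p$ subspace approximation is a weighted subset of the input points whose best-fitting $k$-dimensional subspace is a $(1+\eps)$-approximation for the whole input. This is all that one needs in order to solve the problem, and it appears much easier to achieve than a \emph{strong coreset}, which preserves the cost of every subspace. Woodruff and Yasuda \cite{WY25} asked for the optimal size of weak coresets as a function of $k$ and $\eps$.

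We answer this question up to logarithmic factors for every $p\ge1$ other than $4,6,8,\dots$, whenever $k$ is at least a fixed polynomial in $1/\eps$. The weaker guarantee gives no savings:
\begin{itemize}
\item For $1\le p\le2$, weak coresets require $\Omega(k\eps^{-2})$ points.
\item For $p>2$, weak coresets require $\tilde\Omega(k^{p/2}\eps^{-2})$ points if $p$ is not an even integer, and $\tilde\Omega(k^{p/2})$ points if it is. This holds already for fitting a hyperplane.
\end{itemize}
The first two bounds match the strong coresets of \cite{LMW26}, and the third matches them in $k$. The difficulty is that a weak coreset may distort costs arbitrarily in favor of a good solution. For $p>2$, we hide the optimum among the codewords of a locally testable code. We then show that a random perturbation of a suboptimal codeword does at least as well, on each coreset point in expectation, as any near-optimal solution.
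\end{abstract}

\section{Introduction}

\subsection{The $\ell_p$ subspace approximation problem}

Let $A\in\R^{n\times d}$ have rows $a_1,\dots,a_n$, and let $P_F$ be the orthogonal projection onto a subspace $F\subseteq\R^d$. In the \emph{$\ell_p$ subspace approximation problem}, we minimize
\[
\cost_A(F)=\sum_{i=1}^n\|(I-P_F)a_i\|_2^p
\]
over the set $\mathcal F_k$ of $k$-dimensional subspaces. For $p=2$ this is principal component analysis (PCA). For $p\ne2$ the problem is NP-hard \cite{DTV11,GRSW12,CW15}, and the standard approach is to replace $A$ by a few reweighted rows and solve the smaller instance.

\subsection{Weak and strong coresets}

The least that this approach requires is the following guarantee.

\begin{Definition}[Weak coresets]\label{def:weak}
A diagonal matrix $S\in\R^{n\times n}$ is an \emph{$\eps$-weak coreset} for $A$ if every minimizer $\tilde F\in\mathcal F_k$ of $\cost_{SA}$ satisfies
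\[
\cost_A(\tilde F)\le(1+\eps)\min_{F\in\mathcal F_k}\cost_A(F).
\]
Its \emph{size} is the number of nonzero entries of $S$.
\end{Definition}

The condition must cover every minimizer, as otherwise $S=0$ would qualify. A \emph{strong coreset} instead satisfies $\cost_{SA}(F)=(1\pm\eps)\cost_A(F)$ for all $F\in\mathcal F_k$, and is in particular an $O(\eps)$-weak coreset. A \emph{spanning coreset} only has to contain a $(1+\eps)$-approximate solution in its row span.

\subsubsection{Prior work}

Weak coresets of size independent of $n$ and $d$ go back to \cite{FL11}. Strong coresets later became dimension independent as well \cite{SW18,HV20}, and \cite{WY25} obtained the nearly optimal dependence $k^{\max\{1,p/2\}}$ for them. The best known size is $\tilde O(k^{\max\{1,p/2\}}\eps^{-2})$, due to \cite{LMW26}. For $p=2$, $O(k\eps^{-2})$ rows suffice \cite{CEMMP15}. These are also the best known bounds for weak coresets.

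The known lower bounds for strong coresets come from $\ell_p$ subspace embeddings \cite{LWW21,WY23,Li26}. They exhibit a subspace whose cost is misestimated, which does not harm a weak coreset. For $p=2$, the $\Omega(k/\eps)$ bound for spanning coresets \cite{DV06} applies. For $p\neq2$, we know of no lower bound for weak coresets that is superlinear in $k$.

There were good reasons to hope for savings. Spanning coresets of size $\tilde O(k^2/\eps)$ exist for every fixed $p$ \cite{SV12}. In $\ell_p$ regression with $1<p<\infty$, Carath\'eodory's theorem applied to the gradients at the optimum gives $O(d)$ rows that preserve the minimizer exactly.

\begin{Question}[\cite{WY25}]\label{q:main}
In terms of $k$ and $\eps$, what is the smallest size for which $\eps$-weak coresets always exist?
\end{Question}

\subsection{Our contributions}

We show that the sizes achieved by strong coresets are the right answer to Question \ref{q:main}. Throughout, $p$ is fixed and constants may depend on it.

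\begin{Theorem}\label{thm:small}
Let $1\le p\le2$. For all sufficiently small $\eps>0$ and all $k\ge\eps^{-3}$, there is a matrix $A$ with $2k$ columns for which every $\eps$-weak coreset has size $\Omega(k/\eps^2)$.
\end{Theorem}

\begin{Theorem}\label{thm:large}
Let $2<p<\infty$. There is a constant $C$ such that for all sufficiently small $\eps>0$ and all $k\ge\eps^{-C}$, there is a matrix $A$ with $k+1$ columns for which every $\eps$-weak coreset has size at least
\[
\frac{k^{p/2}}{\eps^2(\log k)^{O(1)}}\quad\text{if $p$ is not an even integer,}\qquad\qquad
\frac{k^{p/2}}{(\log k)^{O(1)}}\quad\text{if $p$ is an even integer.}
\]
\end{Theorem}

Both theorems allow constant $\eps$, and both instances have $\mathrm{poly}(k)$ rows. The bounds hold for arbitrary weights, chosen with full knowledge of the optimum and unlimited computation. We do not determine the dependence on $\eps$ for even $p\ge4$, nor the size when $k$ is small compared with $1/\eps$.

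\begin{table}[ht]
\centering
\caption{Size of weak coresets, up to logarithmic factors, for $k\ge\eps^{-C}$.}
\begin{tabular}{llll}
\toprule
Range of $p$ & Upper bound & Previous lower bound & This work\\
\midrule
$1\le p<2$ & $k\eps^{-2}$ \cite{LMW26} & $k$ & $k\eps^{-2}$\\
$p=2$ & $k\eps^{-2}$ \cite{CEMMP15} & $k\eps^{-1}$ \cite{DV06} & $k\eps^{-2}$\\
$p>2$, not even & $k^{p/2}\eps^{-2}$ \cite{LMW26} & $k$ & $k^{p/2}\eps^{-2}$\\
$p>2$, even & $k^{p/2}\eps^{-2}$ \cite{LMW26} & $k$ & $k^{p/2}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

For $p>2$ we work with hyperplanes, so the task is to minimize $\|Ax\|_p$ over unit vectors $x$.

\subsubsection{Pitfalls in adapting prior work}

The hard instance of \cite{LWW21} has about $k^{p/2}$ nearly orthogonal \emph{clusters} of rows. A query aligned with a cluster receives a constant fraction of its cost from that cluster. Such a query is expensive, so it does not compete with the optimum even when its cluster is dropped. A weak coreset also has three tools that a strong coreset lacks.
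\begin{enumerate}
\item It can concentrate its weight on any rows that favor the optimum.
\item It can give enormous weight to about $\eps k$ rows. These \emph{pinned} rows act as linear constraints, which a near-optimal solution can satisfy but a competing solution may not.
\item It can aim at a solution at distance $\sqrt\eps$ from the optimum, and select rows on which that solution is cheaper by a factor $1-\sqrt\eps$. This would swamp a sampling error of order $\eps$.
\end{enumerate}

\subsubsection{Idea 1: hiding the optimum among codewords}

We add $\tilde O(k)$ sparse \emph{bulk rows} that test membership in a linear code. Each bulk row has absolute value exactly $1$ on every codeword, and the bulk cost grows with the distance from the code. The codewords encode $\tilde\Omega(k^{p/2})$ nearly orthogonal vectors. All but one of them have a cluster aligned with them, and the remaining one is optimal. A rank one correction makes each cluster row cost almost the same at the optimum as its average over the other codewords. This removes the first tool.

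\subsubsection{Idea 2: imitating a solution row by row}

Given a near-optimal $u$, we build a random vector $x$, close to a suboptimal codeword, with $\E|a\cdot x|^p\le|a\cdot u|^p$ for \emph{each} coreset row $a$. The weights then become irrelevant. Our tests carry private random signs, which let $x$ match the first-order effect of $u$ on every bulk row while losing only $\tilde O(\eps)$ in norm. Pinned rows are handled by a projection, together with a shrinkage of the coordinates that it disturbs most.

\subsubsection{Idea 3: tilting the distribution of the codeword}

Rows in a cluster are indexed by sign patterns on the sets of a combinatorial design. If the coreset uses only $R$ of these sets, then we can bias the codeword so that each selected row becomes cheaper by about $R^{-1/2}$. This gives the factor $\eps^{-2}$. A second, low degree bias cancels the first-order gain of $u$ on the cluster rows.

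\subsubsection{Idea 4: weak coresets as estimators for $p\le2$}

For $p\le2$, the minimizer of a coreset is essentially a top eigenspace of a reweighted covariance matrix. We plant a subspace with excess variance $\Theta(\eps)$ in Gaussian noise. A fixed weighting of $o(k/\eps^2)$ rows finds it with probability $e^{-\Omega(k^2)}$, which is small enough for a union bound over all coresets. Eigenspaces are discontinuous in the weights, so we first pass to a smooth statistic.

\subsection{Corollaries}

For $p>4$, Theorem \ref{thm:large} and \cite{SV12} separate weak coresets from spanning coresets by a polynomial factor in $k$. For every $p>2$, they also show that fitting a hyperplane needs polynomially more rows than $\ell_p$ regression in the same dimension. Finally, Theorem \ref{thm:large} applies to strong coresets, so the upper bound of \cite{LMW26} is nearly optimal for non-even $p>2$ in our range of parameters.

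\subsection{Open directions}

\begin{Question}
Is the factor $\eps^{-2}$ necessary for weak coresets when $p\ge4$ is even? What is the optimal size when $k$ is small compared with $1/\eps$?
\end{Question}

\section{Preliminaries}

We write $q=p/2$ and $t\pw=|t|^{p-1}\operatorname{sign}(t)$. The entrywise product is $\odot$, and $\chi_J(w)=\prod_{c\in J}w_c$. For $p\ge2$ and real $a,b$,
\begin{equation}\label{eq:taylor}
0\le|a+b|^p-|a|^p-p\,a\pw b\le O(|a|^{p-2}b^2+|b|^p).
\end{equation}

\subsection{Facts about random matrices}

\begin{Fact}[\cite{RV08}; {\cite[Theorem 12.31]{FR13}}]\label{fact:rip}
Let $Y$ consist of $L$ independent uniformly random rows of the $M\times M$ Walsh--Hadamard sign matrix, and let $L\ge Cs\log^4M$ for an absolute constant $C$. With probability $1-o(1)$ as $M\to\infty$, every set of at most $s$ columns of $Y$ has operator norm at most $\sqrt{2L}$.
\end{Fact}

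\begin{Fact}[{\cite[Theorem 5.17]{Mec19}}]\label{fact:haar}
If $f$ is $1$-Lipschitz on $SO(d)$ in the Frobenius norm, then under the Haar measure $\Pr\{f\ge\E f+t\}\le e^{-\Omega(dt^2)}$.
\end{Fact}

\subsection{Fourier coefficients of the $p$th power}

For uniform $w\in\{\pm1\}^h$, let $\kappa_t=\E[w_1\cdots w_t\,|w_1+\dots+w_h|^p]$ and $\mu=\kappa_0$. The integral used below comes from the analysis of these coefficients in \cite{LWW21}.

\begin{Lemma}\label{lem:fourier}
Let $p>2$ and let $h$ be a large even integer. Then $1\le\mu\le h^p$ and $\kappa_2,\kappa_4\ge h^{-2}$. If $p$ is even then $\kappa_h=0$, and otherwise $|\kappa_h|=\Omega(h^{-1/2})$.
\end{Lemma}
\begin{proof}
The bounds on $\mu$ are clear. Let $W=\sum_cw_c$. The sums of all characters of degree $2$ and $4$ are $(W^2-h)/2$ and $(W^4-(6h-8)W^2+3h^2-6h)/24$. All moments of $W/\sqrt h$ converge to those of a standard Gaussian $g$. Hence $\kappa_2\sim h^{q-1}p\,\E|g|^p$ and $\kappa_4\sim h^{q-2}p(p-2)\E|g|^p$.

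If $p$ is even, then $|W|^p$ is a polynomial of degree less than $h$. Otherwise let $T$ be the Taylor polynomial of the cosine with the terms of degree less than $p$. The function $\cos-T$ has constant sign, so by scaling, $|W|^p=c_p\int_0^\infty(\cos(tW)-T(tW))t^{-p-1}dt$ with $c_p\ne0$. Multiplying by $w_1\cdots w_h$ and averaging gives $|\kappa_h|=|c_p|\int_0^\infty(\sin t)^ht^{-p-1}dt$. The range $|t-\pi/2|\le h^{-1/2}$ contributes $\Omega(h^{-1/2})$.
\end{proof}

\subsection{Absorbing linear constraints}

The next lemma is a relative of Lewis weights \cite{CP15} and of the coherence-reducing reweightings of \cite{CLMMPS15}.

\begin{Lemma}\label{lem:absorb}
Let $U\in\R^{L\times\ell}$ and $\Gamma\ge1$. There are a diagonal matrix $0\preceq D\preceq I$ and a matrix $0\preceq P\preceq I$ such that
\[
U^\top D(I-P)=0,\qquad \tr P\le\ell,\qquad \Gamma P_{ll}=1-D_{ll}\quad\text{for all }l.
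\]
\end{Lemma}
\begin{proof}
Fix $t>0$ and let $G=U^\top D^2U+tI$. The function $\frac\Gamma2\log\det G+\sum_l(D_{ll}-\log D_{ll})$ attains its minimum over positive diagonal matrices $D$. With $P=DUG^{-1}U^\top D$, stationarity reads $\Gamma P_{ll}=1-D_{ll}$. We have $0\preceq P\preceq I$ and $\tr P\le\ell$. Moreover, $U^\top D(I-P)=tG^{-1}U^\top D$ has operator norm at most $\sqrt t$. Take a limit point as $t\to0$.
\end{proof}

\section{Results for $p>2$}

\subsection{Parameters}

Let $h=\Theta(\log(1/\eps))$ be even, with a large implied constant, and let $r=100h$. We write $\Oh(t)$ for a quantity of absolute value at most $r^{O(1)}t$. We use constants $C_0,C_1,C_2,C_3$, each large in terms of $p$ and the preceding ones. \emph{The exponents hidden in $\Oh$ do not depend on these constants.} Set
\[
\eta=r^{-C_1},\qquad\tau=r^{C_2}\eps,\qquad\Delta=r^{C_3}\eps.
\]
We then take $\eps$ small enough that each product $r^{O(1)}\eps^{\Omega(1)}$ that occurs is small. In particular, $\Oh(\Delta)\le\sqrt\eps$.

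Let $L=\Theta(k/r)$ and $s=\Theta(L/\log^4L)$, both with small implied constants. Let $M=2^m$ be the largest power of two with $M\le r^{-C_0}s^{p/2}$. Then $M\ge k^{p/2}/(\log k)^{O(1)}\ge L^{1+\Omega(1)}$. We choose $C$ in Theorem \ref{thm:large} so that each quantity $L^{-\Omega(1)}$ that occurs is at most $\eps$. In particular, $M^{-1/p}\le\eps$ and $3rs\le\eps M$.

On $\R^L$ we use the normalized inner product $\ip vy=v\cdot y/L$ and the norm $|v|=\ip vv^{1/2}$.

\subsection{Three building blocks}

\subsubsection{Clusters}

The sets below form a design in the sense of \cite{NW94}.

\begin{Lemma}\label{lem:design}
There is a family $\mathcal J$ of $\lceil\eps^{-3}\rceil$ subsets of $[r]$ of size $h$, all containing $\{1,2,3\}$ and with pairwise intersections smaller than $h/2$, and there are signs $(\sigma_J)_{J\in\mathcal J}$, such that the following holds. Let $\mathcal Z$ consist of the vectors $\zeta\in\{0,\pm1\}^r$ that have some support $J\in\mathcal J$ and satisfy $\zeta_1\zeta_2\zeta_3=1$ and $\chi_J(\zeta)=\sigma_J$. Let $\rho_c=\Pr_J\{c\in J\}/h$, so that $\sum_c\rho_c=1$. Then a uniform $\zeta\in\mathcal Z$ has $\E\zeta=0$, and
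\begin{equation}\label{eq:design}
w_c\,\E_\zeta\big[(\zeta\cdot w)\pw\zeta_c\big]=\mu\rho_c+\Oh(\eps)\qquad\text{for all }w\in\{\pm1\}^r,\ c\in[r].
\end{equation}
\end{Lemma}
\begin{proof}
Two random sets of this form share $h/2$ elements with probability $2^{-\Omega(h)}$, so $\mathcal J$ can be chosen greedily. The two parity conditions leave each $\zeta_c$ unbiased.

The expression in \eqref{eq:design} is even in $\zeta$, and $h$ is even, so we may ignore the condition $\zeta_1\zeta_2\zeta_3=1$. Given the support $J\ni c$, its average is therefore $(\mu+\sigma_J\chi_J(w)\kappa_h)/h$. For random signs $\sigma_J$, Hoeffding's inequality and a union bound give $|\E_J\,\sigma_J\chi_J(w)1_{c\in J}|\le\eps$ for all $w$ and $c$.
\end{proof}

\subsubsection{Nearly orthogonal characters}

For $t_1,\dots,t_L\in\mathbb F_2^m$ and $j\in\mathbb F_2^m$, define
\[
y_j=\big((-1)^{j\cdot t_l}\big)_{l\le L},\qquad\beta_j=\ip{y_j}\one,\qquad B=\sum_j|\beta_j|^p,\qquad H=\sum_j\beta_j\pw y_j.
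\]
Thus $y_0=\one$, $y_i\odot y_j=y_{i+j}$ and $\ip H\one=B\ge1$. Split the $m$ coordinates into $2\lceil p\rceil$ groups, each of size at most $\frac13\log_2L$.

\begin{Lemma}\label{lem:chars}
The points $t_l$ can be chosen so that:
\begin{enumerate}
\item[(a)] $\sum_{j\in I}\ip v{y_j}^2\le2|v|^2$ for all $v\in\R^L$ and all sets $I$ of at most $s$ indices;
\item[(b)] $B\le3/2$, $|H-B\one|\le\eps$, $|\sum_j\beta_j\pw|\le2$, and $|\beta_j|\le\eps$ for $j\ne0$;
\item[(c)] at most $\eps L$ positions $l$ have a repeated value $t_l$;
\item[(d)] on each group of $m'$ coordinates, each pattern occurs in at most $2L/2^{m'}$ of the $t_l$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose the $t_l$ independently and uniformly. Part (a) is Fact \ref{fact:rip}. Part (d) and the bound on $|\beta_j|$ are Chernoff bounds. The expected number of positions in (c) is at most $L^2/M$.

The vectors $y_j$ with $j\ne0$ are pairwise independent uniform sign vectors. Hence $\E(B-1)=O(ML^{-p/2})=o(1)$. Also, each coordinate of $H$ and the sum $\sum_j\beta_j\pw$ have variance $O(ML^{1-p})=L^{-\Omega(1)}$. The coordinates of $H$ have a common mean, and the sum has mean $1$. Markov's inequality finishes the proof.
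\end{proof}

By (a), all but at most $s$ indices satisfy $|\ip v{y_j}|\le\sqrt{2/s}\,|v|$. Treating the $s$ largest terms separately gives, for every index set $I$,
\begin{equation}\label{eq:2p}
\sum_{j\in I}|\ip v{y_j}|^p\le2|v|^2\max_{j\in I}|\ip v{y_j}|^{p-2}+O(r^{-C_0})|v|^p=O(|v|^p).
\end{equation}

\subsubsection{Tests}

A \emph{test} is a set of four $\pm1$ variables, and it is satisfied if their product is $1$. We encode a parity constraint $z_1\cdots z_g=1$, with $g\ge4$ even, by a \emph{gadget} in the style of \cite{Tse68}. Take a simple cubic $3$-edge-connected graph on $g$ vertices, such as a M\"obius ladder. Put a new variable on each edge. At vertex $i$, test $z_i$ together with the three incident edge variables. Variables that are not edge variables are called \emph{terminals}.

The tests of a gadget are satisfiable exactly when its constraint holds. In that case, uniformly random satisfying values of the edge variables are \emph{unbiased and pairwise independent}. Indeed, the product over a set of edges is unbiased unless the set is a cut.

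\begin{Lemma}\label{lem:ltc}
There is a system of constant size gadgets on a set $V$ of $k+r$ variables, with each variable in $O(1)$ tests. The terminals include \emph{outputs} $X_{lc}$ for $l\in[L]$ and $c\in[r]$. The set $\mathcal C\subseteq\{\pm1\}^V$ of solutions satisfies:
\begin{enumerate}
\item[(a)] the output matrices of solutions are exactly the matrices $y_jw^\top$ with $j\in\mathbb F_2^m$ and $w\in\{\pm1\}^r$;
\item[(b)] a sign vector that violates $v$ tests is within Hamming distance $O(rv)$ of $\mathcal C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For the $i$th group of coordinates, of size $m_i$, take a table of variables $f_i:\mathbb F_2^{m_i}\to\{\pm1\}$. Impose all constraints $f_i(a)f_i(b)f_i(c)f_i(a+b+c)=1$, the affine version of the test of \cite{BLR93}. Repeat them equally often so that there are between $L/2$ and $L$. Take further variables $W_1,\dots,W_r$ and impose $X_{lc}W_c\prod_if_i(t_l^{(i)})=1$, where $t_l^{(i)}$ is the $i$th group of $t_l$. All arities are even.

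Suppose $f_i$ has relative distance $\delta$ from the nearest signed character. It violates a fraction $(1-\sum_a\hat f_i(a)^4)/2\ge(1-(1-2\delta)^2)/2\ge\delta$ of its constraints. This gives (a). Given an assignment that violates $v$ constraints, correct the tables and then recompute the outputs. By Lemma \ref{lem:chars}(d), the changed variables have $O(rv)$ occurrences in total.

Next, as in \cite{PY91}, replace each variable other than an output by one copy per occurrence. Join the copies by equality constraints along a constant degree expander. If $v$ constraints are violated, then moving to the majority value among the copies changes $O(v)$ of them. So the assignment is still within distance $O(rv)$ of a solution.

Write each equality as $z_1z_2z_1z_1=1$ and replace every constraint by its gadget. If $v$ tests are violated, then the terminals violate at most $v$ constraints. After correcting the terminals, only gadgets with a violated test or a changed terminal need new edge values. This gives (b). We have used $O(rL)\le k$ variables, and we pad with isolated ones.
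\end{proof}

\subsection{The hard instance}

For $x\in\R^V$, let $X_c\in\R^L$ be the $c$th column of its outputs. Let $E\subseteq\R^V$ be the subspace on which the means $\ip{X_c}\one$ are all equal, and let $\phi(x)$ be their common value. Then $\dim E=k+1$.

The \emph{bulk rows} are the coordinate vectors of $\R^V$, together with four rows for each test. These four rows are supported on the test, with one entry $-1/2$ and three entries $1/2$. They are orthonormal and satisfy $a\cdot\one=1$. On a sign vector $z$, they have $|a\cdot z|=1$ if the test is satisfied, and $|a\cdot z|\in\{0,2\}$ otherwise. Let $N=\Theta(rL)$ be the number of bulk rows, and define
\[
Q_0(x)=\frac1N\sum_{a\text{ bulk}}(a\cdot x)^2=\frac1N\sum_{l\in V}(1+\deg l)\,x_l^2,\qquad Q(x)=Q_0(x)-\tau\phi(x)^2,
\]
where $\deg l$ is the number of tests containing $l$. Since $\phi^2=O(r)Q_0$, the form $Q$ is positive definite on $E$.

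Define $b>0$ by $Mb^p=(1-\Delta)\mu B$, so that $(2M)^{-1/p}\le b=\Oh(M^{-1/p})$. For $i\in\mathbb F_2^m$, \emph{cluster $i$} consists of the linear functionals
\[
\ell_{i\zeta}(x)=b\,\phi(x)+\sum_c\zeta_c\ip{X_c-\phi(x)\one}{y_i},\qquad\zeta\in\mathcal Z.
\]
The objective is
\begin{gather*}
\cost(x)=\frac1N\sum_{a\text{ bulk}}|a\cdot x|^p-\eta\,G(x)+\eta\,\Sigma(x),\\
G(x)=\sum_c\frac{\rho_c}L\sum_l|X_{lc}|^p,\qquad\Sigma(x)=\frac1{\mu B}\sum_i\E_\zeta|\ell_{i\zeta}(x)|^p.
\end{gather*}
The term $-\eta G$ only lowers the weights of the output coordinate rows, and these stay positive since $\eta<L/N$. Identify $(E,Q)$ isometrically with $\R^{k+1}$ and represent each weighted functional by a point. This gives a matrix $A$ for which the hyperplane with normal $x$ has cost $\cost(x)/Q(x)^q$.

\subsection{Locating the near-optimal solutions}

\begin{Lemma}\label{lem:sound}
Let $x\in E$ be the normal of a $(1+\eps)$-approximate hyperplane, scaled so that $Q_0(x)=1$. After possibly negating $x$, there is $z\in\mathcal C$ with all outputs equal to $1$ such that $\|x-z\|_2^2=\Oh(\eps L)$.
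\end{Lemma}
\begin{proof}
Let $\psi(t)=|t|^p-1-q(t^2-1)$. Since $p>2$, we have $\psi(t)=\Omega((|t|-1)^2)$ for all $t$, and $\psi(t)=\Omega(|t|^p)$ for $|t|\ge2$. Let $\Psi=\frac1N\sum_a\psi(a\cdot x)$, the sum being over bulk rows. Then $\cost(x)=1+\Psi+\eta(\Sigma-G)$. The vector $\one$ has cost $1-\eta\Delta$ and $Q(\one)=1-\tau$. Hence, with $\phi=\phi(x)$,
\begin{equation}\label{eq:near}
1+\Psi+\eta(\Sigma-G)\le(1+\eps)(1-\eta\Delta)\Big(\frac{1-\tau\phi^2}{1-\tau}\Big)^q.
\end{equation}

\emph{Distance to the code.} Let $z'$ be the sign vector of $x$. The coordinate rows give $\|x-z'\|_2^2=O(N\Psi)$. A row $a$ of a test violated by $z'$ has $1\le2(|a\cdot x|-1)^2+2(a\cdot(x-z'))^2$. So $z'$ violates $O(N\Psi)$ tests. By Lemma \ref{lem:ltc}, there is $z\in\mathcal C$, with outputs $y_jw^\top$, such that $\|x-z\|_2^2/L=\Oh(\Psi)$.

Put $\Lambda=\sum_c\rho_cw_c\ip{X_c}{y_j}-1$, so that $|\Lambda|=\Oh(\sqrt\Psi)$. Expand $G$ around $z$ by \eqref{eq:taylor}, using $|x_l-z_l|^p=O((x_l-z_l)^2+\psi(x_l))$. This gives
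\begin{equation}\label{eq:G}
G\le1+p\Lambda+\Oh(\Psi).
\end{equation}
As $\Sigma\ge0$, inequality \eqref{eq:near} now implies $\Psi=O(\eta)$. Hence $|X_c-w_cy_j|\le1/10$ for every $c$.

\emph{The case $j\ne0$.} Bound each $|\ell_{i\zeta}(x)|^p$ below by its tangent at the value $\beta_{i+j}(\zeta\cdot w)$. Since $\sum_i\beta_{i+j}\pw y_i=H\odot y_j$, we get
\begin{align*}
\mu B\,\Sigma\ge{}&(1-p)B\,\E_\zeta|\zeta\cdot w|^p+p\sum_c\E_\zeta\big[(\zeta\cdot w)\pw\zeta_c\big]\ip{X_c-\phi\one}{H\odot y_j}\\
&+p\,b\,\phi\,\E_\zeta\big[(\zeta\cdot w)\pw\big]\sum_i\beta_i\pw.
\end{align*}
Summing \eqref{eq:design} over $c$ gives $\E_\zeta|\zeta\cdot w|^p=\mu+\Oh(\eps)$. By Lemma \ref{lem:chars}(b), the inner product above is $B\ip{X_c}{y_j}+O(\eps)$, and the last term is $\Oh(b)=\Oh(\eps)$. So \eqref{eq:design} yields $\Sigma\ge1+p\Lambda-\Oh(\eps)$. By \eqref{eq:G}, the left side of \eqref{eq:near} is at least $1-\Oh(\eps)$. The right side is at most $1-\eta\Delta+O(\tau)$. This is impossible when $C_3$ is large.

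\emph{The case $j=0$.} Every $w_c$ is within $1/10$ of $\phi$, so $w=\pm\one$. The set $\mathcal C$ is closed under negation, so we may assume $w=\one$. Then $\Lambda=\phi-1$. Since $\E\zeta=0$, Jensen's inequality gives $\Sigma\ge(1-\Delta)|\phi|^p\ge(1-\Delta)(1+p\Lambda)$. Now \eqref{eq:near} and \eqref{eq:G} give
\[
\Psi/2\le O(\eps+\Delta|\Lambda|)\le O(\eps)+\Oh(\Delta)\sqrt\Psi.
\]
Thus $\Psi=O(\eps)$, which proves the lemma.
\end{proof}

\subsection{Imitating a solution on the bulk rows}

Fix $u\in\R^V$. Call a gadget \emph{damaged} if it contains a variable $l$ with $|u_l-1|>1/10$.

\begin{Lemma}\label{lem:imitate}
Let $(z_l,\xi_l)$, indexed by the terminals, be jointly distributed random variables. Suppose that the signs $z_l$ always extend to an element of $\mathcal C$, that $\|\xi_l\|_{L_p}\le|u_l|$, and that $\xi_l=0$ on the terminals of damaged gadgets. Then $x_l=z_l\xi_l$ extends to a random vector $x\in\R^V$, with edge variables in $[-2,2]$, such that
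\[
\E|a\cdot x|^p\le|a\cdot u|^p\qquad\text{for every bulk row }a,
\]
and
\[
\sum_{e\text{ edge}}(u_e^2-\E x_e^2)\le O\Big(\|u-\one\|_2^2+\sum_{l\text{ terminal}}\|\xi_l-u_l\|_{L_p}^2\Big).
\]
\end{Lemma}
\begin{proof}
The coordinate rows of terminals are handled by hypothesis. We treat each gadget separately. Let $v=u-\one$. Let $\gamma$ be the sum of $v_l^2$ over the variables of the gadget, plus the sum of $\|\xi_l-u_l\|_{L_p}^2$ over its terminals. Degrees are bounded, so it suffices to lose $O(\gamma)$ in the squared norm of the edge variables. Let $C'$ be a large constant and let $\gamma_0\le C'^{-2}$ be a small one.

If the gadget is damaged or $\gamma>\gamma_0$, set its edge variables to zero. The loss is $O(\gamma)$. In a damaged gadget, all test rows vanish. In an undamaged one, a test row has $\|a\cdot x\|_{L_p}\le0.55$, while $a\cdot u\ge0.8$.

Otherwise, given all terminals and multipliers, draw satisfying edge signs $z_e$ uniformly. Start from $x_e=(u_e-C'\gamma)z_e$. At each vertex, with incident edges $e_1,e_2,e_3$, add $\alpha_1z_{e_2}$, $\alpha_2z_{e_3}$ and $\alpha_3z_{e_1}$ to $x_{e_1}$, $x_{e_2}$ and $x_{e_3}$, respectively. The coefficients are chosen so that each of the four rows $a$ of this test satisfies
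\begin{equation}\label{eq:response}
\alpha_1a_{e_1}a_{e_2}+\alpha_2a_{e_2}a_{e_3}+\alpha_3a_{e_3}a_{e_1}=a\cdot v-\frac14\sum_{l\in\text{test}}v_l.
\end{equation}
The right side sums to zero over the four rows. The three products on the left, viewed as vectors indexed by the rows, form an orthogonal basis of the zero-sum vectors. So a solution exists, and it has size $O(\sqrt\gamma)$. Consequently $\|x_l-z_l\|_{L_p}=O(\sqrt\gamma)$ throughout the gadget, with a constant independent of $C'$.

The edge signs are unbiased and pairwise independent, and the graph is simple. So terms added at other vertices are uncorrelated with $a\cdot z$. Using $\E\xi_l\le u_l$ and \eqref{eq:response}, a test row satisfies
\[
\E\big[(a\cdot z)\,a\cdot(x-z)\big]\le a\cdot v-\tfrac34C'\gamma.
\]
The same bound holds for the coordinate row of an edge. In both cases $|a\cdot z|=1$ and $a\cdot\one=1$, so \eqref{eq:taylor} gives
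\[
\E|a\cdot x|^p\le1+p\,a\cdot v-\tfrac34pC'\gamma+O(\gamma)\le1+p\,a\cdot v\le|a\cdot u|^p.
\]
Finally, $\E x_e^2\ge(u_e-C'\gamma)^2\ge u_e^2-O(\gamma)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:large}}

Set $\delta=10\Delta$ and $R=\lfloor(\kappa_h/4\delta\mu)^2\rfloor$. By Lemma \ref{lem:fourier}, $R=0$ for even $p$, and $R\ge\eps^{-2}r^{-O(1)}$ otherwise. It therefore suffices to rule out a weak coreset of size at most
\[
r^{-C_3}M(R+1).
\]
Suppose that one exists. Call a cluster \emph{dense} if the coreset contains more than $R$ of its rows, and \emph{sparse} otherwise. At most $r^{-C_3}M$ clusters are dense.

Let $u$ be the normal of a minimizer for the coreset, with $Q_0(u)=1$. Take $z$ from Lemma \ref{lem:sound}. The map $x\mapsto x\odot z$ preserves $E$, $Q$ and the cluster rows, and it permutes the bulk rows up to sign. After applying it to the coreset, we may assume
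\[
\|u-\one\|_2^2=\Oh(\eps L).
\]
Let $u_c\in\R^L$ be the output columns of $u$, and let $\phi=\phi(u)=1+\Oh(\sqrt\eps)$. Put $\nu_{ic}=\ip{u_c-\phi\one}{y_i}$, so that $\ell_{i\zeta}(u)=b\phi+\zeta\cdot\nu_i$. We construct a random competitor $x\in E$.

\subsubsection{Absorbing the pinned clusters}

Let $\Pi$ consist of $0$ and of all $i$ with $|\nu_{ic}|>b/2h$ for some $c$. By Lemma \ref{lem:chars}(a), any $s'\le s$ indices that are large for the same $c$ satisfy $s'\le8h^2|u_c-\phi\one|^2/b^2$. The right side is $\Oh(\eps M^{2/p})<s$. Hence
\[
|\Pi|=\Oh(\eps M^{2/p}),\qquad\text{and}\qquad|\ell_{i\zeta}(u)|\ge b/4\quad\text{for }i\notin\Pi.
\]

\emph{Erase} every terminal that lies in a damaged gadget or has $|u_l-1|>1/10$. Also erase every output $X_{lc}$ with a repeated $t_l$. There are $\Oh(\eps L)$ erased terminals.

By \eqref{eq:2p}, a uniform $j$ satisfies $\|v\cdot y_j\|_{L_p}\le K\|v\|_2$ for all $v\in\R^L$, where $K^2=\Theta(L/M^{2/p})$ and $K\ge1$. For each $c$, apply Lemma \ref{lem:absorb} to the columns $u_c\odot y_i$, $i\in\Pi$, restricted to the positions that are not erased. Take $\Gamma$ to be a large constant times $K^2$. Extend the resulting $D_c$ and $P_c$ by zeros, and put
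\[
T_c=\diag(u_c)D_c(I-P_c).
\]
Then $\|T_c\|_2\le1.1$ and $T_c^\top y_i=0$ for $i\in\Pi$. Since $\Gamma|\Pi|=\Oh(\eps L)$, we also have $\tr(I-D_c)=\Oh(\eps L)$.

Draw $j$ uniformly, and draw $w$ given $j$ from a distribution specified below. Let the terminal signs come from a solution with outputs $y_jw^\top$. Choose the multipliers as follows. Erased terminals have $\xi_l=0$. Other terminals that are not outputs have $\xi_l=u_l$. The remaining multipliers are determined by
\[
X_c=w_cT_cy_j.
\]
Thus a surviving output $(l,c)$ has multiplier $\xi=u_{lc}\,\theta\,(1-Y)$, where $\theta=(D_c)_{ll}$ and $Y=y_{jl}(P_cy_j)_l$. As $t_l$ is not repeated, $\E Y=(P_c)_{ll}\in[0,1-\theta]$. Also, $\|Y\|_{L_p}^2\le K^2(P_c)_{ll}=(1-\theta)K^2/\Gamma$. By \eqref{eq:taylor} and the choice of $\Gamma$, $\E|1-Y|^p\le2-\theta$. It follows that
\[
\|\xi\|_{L_p}\le u_{lc},\qquad\|\xi-u_{lc}\|_{L_p}^2=O(1-\theta),\qquad u_{lc}^2-\E\xi^2=O(1-\theta).
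\]
An erased terminal contributes $u_l^2\le2+2(u_l-1)^2$ to each of the last two quantities. Lemma \ref{lem:imitate} now gives a random $x$ with
\begin{equation}\label{eq:bulk}
\E|a\cdot x|^p\le|a\cdot u|^p\ \text{ for all bulk rows},\qquad\E Q_0(x)\ge1-\Oh(\eps),\qquad Q_0(x)=O(1)\ \text{ always}.
\end{equation}
Since $0\in\Pi$, every outcome lies in $E$ and has $\phi(x)=0$. In particular, $\ell_{i\zeta}(x)=\sum_c\zeta_cw_c\ip{T_c^\top y_i}{y_j}$.

\subsubsection{Choosing the distribution of $w$}

Call $i\notin\Pi$ \emph{ordinary} if, for every $c$,
\[
|P_cy_i|^2\le2|\Pi|/s\qquad\text{and}\qquad|\nu_{ic}|\le\sqrt{2/s}\,|u_c-\phi\one|.
\]
Lemma \ref{lem:chars}(a), applied to the rows of $P_c$, gives $\sum_{i\in I}|P_cy_i|^2\le2\|P_c\|_F^2\le2|\Pi|$ whenever $|I|\le s$. So each of the $2r$ conditions fails for at most $s$ indices. At most $3rs\le\eps M$ indices are not ordinary.

Let $v_c=D_cu_c$. Then $|v_c-\one|^2=\Oh(\eps)$. An entry of $v_c$ exceeds the corresponding entry of $u_c$ only when the latter is negative, so $\ip{v_c}\one\le\phi+\Oh(\eps)$. Since $M^{2/p}\le s$, every ordinary $i$ satisfies
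\begin{equation}\label{eq:ord}
|T_cy_i-y_i|,\ |T_c^\top y_i-y_i|,\ |\nu_{ic}|/b=\Oh(\sqrt\eps),\qquad\ip{T_cy_i}{y_i}\le\phi+\Oh(\eps).
\end{equation}
For the last bound, write $\ip{T_cy_i}{y_i}=\ip{v_c}\one-\ip{P_cy_i}{y_i}-\ip{P_cy_i}{(v_c-\one)\odot y_i}$ and use $P_c\succeq0$.

Choose vectors $\lambda_j\in\R^r$, for ordinary $j$, that solve
\begin{equation}\label{eq:system}
\sum_{j\text{ ordinary}}|\beta_{i+j}|^p\lambda_j=pMb^{p-1}\nu_i\qquad\text{for all ordinary }i.
\end{equation}
The matrix of this system has unit diagonal and off-diagonal row sums at most $B-1\le1/2$. So a solution exists, and its entries are $\Oh(\sqrt\eps)$.

Let $\vartheta_{jJ}=4\delta\mu\sigma_J/\kappa_h$ if cluster $j$ is sparse and the coreset contains a row of it whose $\zeta$ has support $J$. Let $\vartheta_{jJ}=0$ otherwise. For even $p$, sparse clusters are empty and the first case never occurs. We have $\sum_J\vartheta_{jJ}^2\le1$ and $|\vartheta_{jJ}|\le\sqrt\eps$. Put $\kappa(c)=\kappa_2$ for $c\le3$ and $\kappa(c)=\kappa_4$ for $c>3$.

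For ordinary $j$, draw $w$ with the following density relative to the uniform distribution:
\[
f_j(w)=1+\sum_c\frac{\lambda_{jc}}{\kappa(c)}w_1w_2w_3w_c+\frac18\bigg[\Big(1-\sum_J\vartheta_{jJ}\chi_J(w)\Big)^2-1-\sum_J\vartheta_{jJ}^2\bigg].
\]
This function has mean $1$ and is at least $1/2$. Distinct $J',J''\in\mathcal J$ have $|J'\triangle J''|>h$. So for $J\in\mathcal J$, averaging over the coordinates outside $J$ gives
\begin{equation}\label{eq:marginal}
\E[f_j\mid w_J]=1+\sum_{c\in J}\frac{\lambda_{jc}}{\kappa(c)}w_1w_2w_3w_c-\frac14\vartheta_{jJ}\chi_J(w).
\end{equation}
For the other $j$, draw $w$ uniformly.

Finally, we \emph{discard} some outcomes by resetting $x$ to $0$. If $j$ is not ordinary, always discard. Otherwise discard with probability $\delta_j/f_j(w)$, where $\delta_j=\delta$ if cluster $j$ is dense and $\delta_j=0$ if it is sparse. The total probability of discarding is at most $\eps+\delta r^{-C_3}=11\eps$. Hence \eqref{eq:bulk} still holds.

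\subsubsection{Comparing the cluster rows}

We claim that every row $\ell_{i\zeta}$ in the coreset satisfies
\begin{equation}\label{eq:claim}
\E|\ell_{i\zeta}(x)|^p\le|\ell_{i\zeta}(u)|^p.
\end{equation}
Let $J$ be the support of $\zeta$. If $i\in\Pi$, the left side is zero.

Suppose that $i\notin\Pi$ is not ordinary. Every ordinary $j$ differs from $i$, so $|\ip{y_i}{T_cy_j}|=\Oh(\sqrt\eps)$ by \eqref{eq:ord} and Lemma \ref{lem:chars}(b). By \eqref{eq:2p},
\[
M\,\E|\ell_{i\zeta}(x)|^p\le h^{p-1}\sum_{c\in J}\ \sum_{j\text{ ordinary}}|\ip{T_c^\top y_i}{y_j}|^p=\Oh(\eps^{q-1}+r^{-C_0}).
\]
This is less than $M(b/4)^p$, which proves \eqref{eq:claim} in this case.

Now let $i$ be ordinary. Write $T_c^\top y_i=y_i+e_c$ and define
\[
F_j(w)=\Big|\beta_{i+j}(\zeta\cdot w)+\sum_{c\in J}\zeta_cw_c\ip{e_c}{y_j}\Big|^p,\qquad F_j^0(w)=|\beta_{i+j}|^p|\zeta\cdot w|^p.
\]
With $\E_w$ denoting the uniform average,
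\begin{equation}\label{eq:split}
M\,\E|\ell_{i\zeta}(x)|^p\le\sum_j\E_wF_j+\sum_{j\text{ ordinary}}\E_w\big[(f_j-1-\delta_j)F_j\big].
\end{equation}

By \eqref{eq:2p} and \eqref{eq:ord}, the vector $(\ip{e_c}{y_j})_j$ has $\ell_p$ norm $\Oh(\sqrt\eps)$. Also, $\E_w[(\zeta\cdot w)\pw\zeta_cw_c]=\mu/h$ for $c\in J$. So \eqref{eq:taylor} and H\"older's inequality bound the first sum in \eqref{eq:split} by
\[
\mu B+\frac{p\mu}h\sum_{c\in J}\ip{e_c}{H\odot y_i}+\Oh(\eps)\le\mu B\big(1+p(\phi-1)\big)+\Oh(\eps).
\]
Here we used $|H-B\one|\le\eps$ and the last bound in \eqref{eq:ord}.

For the second sum, note that $F_j$ depends only on $w_J$. We may therefore replace $f_j$ by \eqref{eq:marginal}, after which the factor multiplying $F_j$ is $\Oh(\sqrt\eps)$. H\"older's inequality gives $\sum_j\E_w|F_j-F_j^0|=\Oh(\sqrt\eps)$. So replacing $F_j$ by $F_j^0$ changes the sum by $\Oh(\eps)$. The two parity conditions on $\zeta$ give
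\[
\E_w\big[w_1w_2w_3w_c|\zeta\cdot w|^p\big]=\kappa(c)\zeta_c\quad(c\in J),\qquad\E_w\big[\chi_J(w)|\zeta\cdot w|^p\big]=\sigma_J\kappa_h.
\]
Up to $\Oh(\eps)$, the second sum therefore equals
\[
\sum_{j\text{ ordinary}}|\beta_{i+j}|^p\Big(\zeta\cdot\lambda_j-\delta_j\mu-\tfrac14\vartheta_{jJ}\sigma_J\kappa_h\Big)\le pMb^{p-1}\zeta\cdot\nu_i-\delta\mu.
\]
This uses \eqref{eq:system}. The subtracted terms are nonnegative for every $j$. For $j=i$ they add up to $\delta\mu$, whether cluster $i$ is dense or sparse.

On the other hand, convexity gives
\[
M|\ell_{i\zeta}(u)|^p\ge(1-\Delta)\mu B\big(1+p(\phi-1)\big)+pMb^{p-1}\zeta\cdot\nu_i.
\]
So $M$ times the difference between the two sides of \eqref{eq:claim} is at most $2\Delta\mu-\delta\mu+\Oh(\eps)<0$. This proves the claim.

\subsubsection{Conclusion}

Let $\cost_S$ be the coreset's weighted sum of $p$th powers. By \eqref{eq:bulk} and \eqref{eq:claim}, $\E\cost_S(x)\le\cost_S(u)$. Since $\phi(x)=0$ and $C_2$ is large,
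\[
\E Q(x)\ge1-\Oh(\eps)>1-\tau\phi^2=Q(u).
\]
Let $\omega=\cost_S(u)/Q(u)^q$ be the optimal value for the coreset. By minimality and Jensen's inequality,
\[
\omega\,Q(u)^q\ge\E\cost_S(x)\ge\omega\,\E Q(x)^q\ge\omega\,(\E Q(x))^q.
\]
Hence $\omega=0$, and every outcome $x$ has zero cost on the coreset. Some outcome is nonzero, so it is the normal of a minimizer. It has $\phi(x)=0$, so by Lemma \ref{lem:sound} it is not a $(1+\eps)$-approximation. This contradicts Definition \ref{def:weak}.\qed

\section{Results for $p\le2$}

In this section, $\ip XY=\tr(X^\top Y)$. Let $Z=\diag(I_k,-I_k)$, and let $\theta$ be a large constant times $\eps$. The instance has $n=k^5$ rows $a_i=e^{\theta Z}g_i$, where the $g_i$ are independent standard Gaussian vectors in $\R^{2k}$.

\subsection{Properties of the instance}

\begin{Lemma}\label{lem:gauss}
With probability $1-o(1)$, the following hold.
\begin{enumerate}
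\item[(a)] All rows have norm at most $k$, and any $k+1$ rows have least singular value at least $k^{-O(1)}$.
\item[(b)] Every $(1+\eps)$-approximate $F\in\mathcal F_k$ has $\ip{P_F}Z\ge0.95k$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The norm bound is a Gaussian tail bound. A row is within distance $n^{-3}$ of the span of $k$ given other rows with probability at most $n^{-3k}$. A union bound gives (a).

For a fixed $F$, the variable $Y=\|(I-P_F)a_i\|_2^2$ has mean $k\cosh2\theta-\ip{P_F}Z\sinh2\theta$ and variance $O(k)$. Since $|t^q-1-q(t-1)|\le(t-1)^2$ for $t\ge0$, we have $\E Y^q=(1\pm O(1/k))(\E Y)^q$. The variable $(Y/k)^q$ has constant subexponential norm. Bernstein's inequality, with a net of $\mathcal F_k$ of radius $k^{-3}$ and size $k^{O(k^2)}$, gives
\[
\cost_A(F)=(1\pm O(\eps))\,n\,\big(k\cosh2\theta-\ip{P_F}Z\sinh2\theta\big)^q\qquad\text{for all }F\in\mathcal F_k.
\]
The first $k$ coordinates span a subspace with $\ip{P_F}Z=k$. Comparing with it shows that a $(1+\eps)$-approximation has $1-\ip{P_F}Z/k=O(\eps/\theta)$.
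\end{proof}

\subsection{From a weak coreset to a smooth statistic}

Let $t=\lceil10/\theta\rceil$ and $f(x)=x^t/(1+x^t)$. For weights $s$ and $\tau\in[0,\theta]$, define
\[
C(s,\tau)=e^{\tau Z}\Big(\sum_is_ia_ia_i^\top\Big)e^{\tau Z}.
\]

\begin{Lemma}\label{lem:smooth}
Suppose that the conclusions of Lemma \ref{lem:gauss} hold, and that there is a weak coreset of size at most $m$, where $m\ge2k$. Then
\[
\ip{f(C(s,\tau))}Z\ge0.7k
\]
for some $(s,\tau)$ in a fixed family of $k^{O(m)}$ pairs, in each of which $s$ has at most $m$ nonzero entries.
\end{Lemma}
\begin{proof}
\emph{Reduction to an eigenspace.} Let $\omega_i=|S_{ii}|^p$, and enlarge the support of $S$ to a set $I$ of size $m$. Let $y_i$ be the squared distance from $a_i$ to a minimizer for the coreset. For $\eta>0$ and $i\in I$, put $s_i=\omega_i(y_i+\eta)^{q-1}+\eta$. Let $F$ be a top $k$-dimensional eigenspace of $C=C(s,0)$, and let $y_i'$ be the squared distances to $F$. Then $\sum_Is_iy_i'\le\sum_Is_iy_i$, so concavity gives
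\[
\sum_i\omega_i(y_i'+\eta)^q\le\sum_i\omega_i(y_i+\eta)^q+q\eta\sum_{i\in I}\|a_i\|_2^2.
\]
As $\eta\to0$, every limit point of $F$ is thus a minimizer for the coreset. For small $\eta$ we conclude that $\ip{P_F}Z\ge0.9k$. Rescale $s$ so that $\lambda_k(C)\ge1\ge\lambda_{k+1}(C)$.

\emph{Smoothing.} Let $\Phi(\tau)=\sum_i\max\{0,\log\lambda_i(C(s,\tau))\}$, and let $U$ be an orthonormal basis of $F$. The matrix $C(s,\tau)$ has the same eigenvalues as $C^{1/2}e^{2\tau Z}C^{1/2}$. Compressing the latter to the $C$-invariant subspace $F$ gives
\[
\Phi(\theta)\ge\log\det(U^\top CU)+\log\det(U^\top e^{2\theta Z}U)\ge\Phi(0)+2\theta\ip{P_F}Z.
\]
The last step is Jensen's inequality, applied to each vector of an eigenbasis of $U^\top e^{2\theta Z}U$. The function $\frac1t\log\det(I+C(s,\tau)^t)$ lies between $\Phi(\tau)$ and $\Phi(\tau)+2k/t$. Its derivative in $\tau$ is $2\ip{f(C(s,\tau))}Z$. By the mean value theorem, some $\tau\in[0,\theta]$ has $\ip{f(C(s,\tau))}Z\ge0.8k$.

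\emph{Rounding.} The value $f(x)$ is a $4t$-Lipschitz function of $(1+x)^{-1}$. Scalar Lipschitz bounds carry over to symmetric matrices in the Frobenius norm. It therefore suffices to round $(s,\tau)$ while changing $R=(I+C(s,\tau))^{-1}$ by $O(k^{-2})$ in operator norm.

First round $\tau$ down to a multiple of $k^{-3}$. This is harmless because $R=e^{-\tau Z}(C+e^{-2\tau Z})^{-1}e^{-\tau Z}$. Next, $\lambda_{k+1}(C)\le1$ and Lemma \ref{lem:gauss}(a) imply that at most $k$ weights exceed some $W_0=k^{O(1)}$. Let $A_0$ contain the corresponding rows $e^{\tau Z}a_i$, and let $S_0$ be the diagonal matrix of their weights. Let $G$ be $I$ plus the contribution of the other rows to $C(s,\tau)$. The Woodbury identity gives
\[
R=G^{-1}-G^{-1}A_0^\top\big(S_0^{-1}+A_0G^{-1}A_0^\top\big)^{-1}A_0G^{-1}.
\]
Here $I\preceq G\preceq k^{O(1)}I$, so $A_0G^{-1}A_0^\top\succeq k^{-O(1)}I$. Capping the weights at $W$ changes $S_0^{-1}$ by at most $1/W$, and hence changes $R$ by at most $k^{O(1)}/W$. So we may cap them at a fixed power of $k$.

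Finally, delete the weights below $k^{-10}$ and round the others to powers of $1+k^{-3}$. Both steps change $R$ by $O(k^{-2})$. There are $k^{O(m)}$ possibilities for the support, the weights and $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}}

Let $m=\lfloor ck/\theta^2\rfloor$ for a small constant $c$. For small $\eps$ we have $m\ge2k$. Fix a pair $(s,\tau)$ from Lemma \ref{lem:smooth}. The matrix $C(s,\tau)$ is a fixed weighted sum of outer products of at most $m$ independent samples from $N(0,e^{2(\theta+\tau)Z})$.

Suppose first that the samples are standard Gaussians instead. Then $Y=f(C(s,\tau))$ has a rotation invariant distribution, and $0\preceq Y\preceq I$. For fixed $Y$, the function $O\mapsto\ip{OYO^\top}Z$ on $SO(2k)$ has mean zero and is $O(\sqrt k)$-Lipschitz. By Fact \ref{fact:haar}, the event $\ip YZ\ge0.7k$ has probability $e^{-\Omega(k^2)}$.

The likelihood ratio of $N(0,v)$ to $N(0,1)$ has second moment $(1-(v-1)^2)^{-1/2}$. There are at most $2km$ coordinates, each with $v=1\pm O(\theta)$. By the Cauchy--Schwarz inequality, the event has probability at most $\exp(-\Omega(k^2)+O(\theta^2km))$ under the true distribution. This is $e^{-\Omega(k^2)}$ for small $c$.

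Since $k\ge\eps^{-3}$, we have $m\log k=o(k^2)$. A union bound shows that with probability $1-o(1)$, the event fails for every pair in the family. By Lemmas \ref{lem:gauss} and \ref{lem:smooth}, the instance then has no weak coreset of size at most $m$.\qed

\end{document}
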